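\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newenvironment{proof}
{\begin{trivlist}\item[]{\sc Proof.}}{\hfill$\Box$\end{trivlist}}

\begin{document}
\title{On the almost sure convergence of the mean shift algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\small Keywords: mean shift, bounded confidence, kernel density estimates,
nonlinear dynamical systems
\end{center}

\begin{abstract}
\noindent
Comaniciu and Meer asserted that the mean shift algorithm converges for
every kernel with a convex, non-increasing profile, but their proof is
incorrect. We prove the assertion for almost every data set, in every
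dimension and from every starting point, without smoothness or
analyticity assumptions. In dimension at least two the convergence is
then geometric, provided that the limit sees three data points. In the
plane we prove convergence for \emph{every} data set if the profile is
infinitely differentiable. Neither the dimension nor the smoothness in
this last result can be relaxed.
\end{abstract}

\section{Introduction}

We solve the convergence problem for the mean shift algorithm in the
form in which it arises in statistics: if the data are drawn from a
density, then with probability one the algorithm converges from every
starting point. This holds for every kernel with a convex,
non-increasing profile.

Mean shift \cite{FH,Cheng} is a standard method for clustering and
image segmentation. It repeatedly replaces a point by a weighted mean
of the data, with weights that decrease with the distance from that
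point. Comaniciu and Meer \cite[Theorem~1]{CM} stated that the iterates
always converge if the profile of the kernel is convex and decreasing.
Li, Hu and Wu \cite{LHW} pointed out an error in the proof, and the
question is still described as open in \cite{PDHA}.

Convergence is known if the density estimate has finitely many critical
points \cite{LHW}, on the real line \cite{Gh}, for the Epanechnikov
kernel \cite{HFS}, and for certain kernels with large bandwidth
\cite{Pal}. The strongest general results are due to Yamasaki and
Tanaka. They cover analytic kernels \cite{YT1} and subanalytic kernels
with a Lipschitz gradient \cite{YT2}. Their tool is the {\L}ojasiewicz
inequality, whose exponent also governs their bounds on the speed. A
general convex profile need not satisfy such an inequality, even if it
is infinitely differentiable.

We view mean shift as a bounded confidence model in which one individual
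moves and all others keep their opinions. In their work on truth
seekers, Kurz and Rambau \cite{KR} observed that an apparent convergence
can be \emph{interrupted}, arbitrarily late, by a change of the
confidence set. They control the interruptions by following only the
individuals who can still exert influence, together with the interval
that these span. We use such interruptions in our planar counterexample.
To prove almost sure convergence, we sort the limit
points by their confidence sets. If such a set is collinear, the
interval that it spans traps the sequence. If it is not, turning its
members around the limit point removes all degeneracy, however rough the
profile is. On the other hand, a general profile mixes infinitely many
confidence radii. Letting one after another interrupt the convergence
will show the limits of our results.

The remaining tools come from elsewhere. Minty's parametrization of a
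monotone graph \cite{Minty} was combined with Sard's theorem for
Lipschitz maps by Drusvyatskiy and Lewis \cite{DL}, for generic linear
perturbations. In the plane we use Abel's method of eliminating unknown
functions by differentiation \cite{Abel}, and the {\L}ojasiewicz
argument in the form of \cite{AMA}. Descent methods that cycle along a
continuum, for freely chosen objective functions, are classical
\cite{Powell,AMA}.

\section{Formal problem statement}

Let $x_1,\dots,x_n\in\R^d$ be the \emph{data}. Repetitions are allowed,
and $|\cdot|$ is the Euclidean norm. We absorb the bandwidth into the
profile and omit normalizing constants.

\begin{definition}
A \emph{profile} is a convex, non-increasing function
$k:[0,\infty)\to[0,\infty)$ with $k(0)>0$, $k'(0+)>-\infty$, and
$k(u)\to0$ as $u\to\infty$. The sets of \emph{admissible weights} are
\[
 W(0):=\{-k'(0+)\},\qquad W(u):=[-k'(u+),-k'(u-)]\quad(u>0).
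\]
The \emph{confidence radius} is
$R:=\sup\{r\mid k(r^2)>0\}\in(0,\infty]$. The \emph{confidence set} of
$y\in\R^d$ is $\{i\mid |y-x_i|<R\}$.
\end{definition}

All elements of $W(r^2)$ are positive for $r<R$, and $W(r^2)=\{0\}$ for
$r>R$.

\begin{definition}
Let $f(y):=\sum_i k(|y-x_i|^2)$. A \emph{mean shift sequence} starts at
a point $y_0$ with $f(y_0)>0$ and satisfies
\begin{equation}\label{eq:ms}
 y_{t+1}=\frac{\sum_i w_i(t)\,x_i}{\sum_i w_i(t)},
 \qquad w_i(t)\in W(|y_t-x_i|^2).
\end{equation}
A point $z$ is \emph{critical} if there are $w_i\in W(|z-x_i|^2)$, not
all zero, with $\sum_i w_i(x_i-z)=0$.
\end{definition}

Thus ties at the kinks of $k$ may be broken arbitrarily in every step.
Our main result is the following.

\begin{theorem}\label{thm:main}
For every profile and all $n$ and $d$ there is a Lebesgue null set
$\mathcal N\subset(\R^d)^n$ such that, for all data outside
$\mathcal N$, every mean shift sequence converges to a critical point.
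\end{theorem}

One might hope that almost all data give finitely many critical points,
so that \cite{LHW} applies. This is not so.

\begin{example}
Let $-k'(u)=u^{-1/2}$ for $1\le u\le9$, and let $n=2$. Each data point
at a distance between $1$ and $3$ from $z$ contributes a unit vector to
$\sum_i w_i(x_i-z)$. Hence there is a whole segment of critical points
whenever $2<|x_1-x_2|<6$.
\end{example}

Nor can the time of convergence be bounded in terms of $k$, $n$ and $d$.
The next example transfers \cite[Example~1]{KR} to our setting.

\begin{example}\label{ex:interrupt}
Let $d=1$, and use the weight $e^{-u/4}$ for $u<16$ and the weight $0$
for $u\ge16$. Take the data $1$, $-1$, $-4+\varepsilon$, and $y_0=1$.
As long as $y_t\ge\varepsilon$, we have $y_{t+1}=\tanh(y_t/2)$, so the
sequence appears to converge to $0$. As soon as $y_t<\varepsilon$, the
third point enters the confidence set, and $y_{t+1}<-0.04$ if
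$\varepsilon$ is small. This happens as late as we please.
\end{example}

With constants that depend on the sequence, however,
Theorem~\ref{thm:main} can be strengthened.

\begin{theorem}\label{thm:rate}
For $d\ge2$ the null set $\mathcal N$ can be chosen so that the
following holds for all data outside it. If the confidence set of the
limit $y^*$ of a mean shift sequence has at least three members, then
$|y_t-y^*|\le C\rho^t$ for all $t$, with some $C>0$ and $\rho<1$.
\end{theorem}

The condition on $y^*$ is automatic if $R=\infty$ and $n\ge3$. In the
plane, smoothness removes the exceptional data altogether.

\begin{theorem}\label{thm:plane}
If $d=2$ and $k\in C^\infty([0,\infty))$, then every mean shift sequence
converges, for all data.
\end{theorem}

\section{The crucial objects}

We begin with standard facts. For a mean shift sequence put
\[
 S_t:=\sum_i w_i(t),\qquad
 v_t:=\sum_i w_i(t)(x_i-y_t)=S_t\,(y_{t+1}-y_t),
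\]
and let $\Gamma$ be its set of accumulation points.

\begin{lemma}\label{lem:basic}
The numbers $S_t$ lie between two positive constants, and
\begin{equation}\label{eq:ascent}
 f(y_{t+1})-f(y_t)\ge S_t\,|y_{t+1}-y_t|^2 .
\end{equation}
The values $f(y_t)$ increase to a limit $f^*$, and $y_{t+1}-y_t\to0$.
The set $\Gamma$ is nonempty, compact and connected, and consists of
critical points with value $f^*$. If some $y_t$ lies in $\Gamma$, the
sequence is constant from then on.
\end{lemma}

\begin{proof}
For $w_i\in W(|y-x_i|^2)$ and any $z$, convexity of $k$ gives
\begin{equation}\label{eq:minor}
 f(z)\ge f(y)+2\sum_i w_i(x_i-y)\cdot(z-y)-\sum_i w_i\,|z-y|^2 .
\end{equation}
This implies (\ref{eq:ascent}). Choose $u_0$ with
$0<k(u_0)<f(y_0)/n$. By induction $f(y_t)\ge f(y_0)$, so
$|y_t-x_i|^2<u_0$ for some $i$. Therefore
$0<\min W(u_0)\le S_t\le -nk'(0+)$. As $f$ is bounded, the steps tend to
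zero. The sequence is bounded, so $\Gamma$ is nonempty, compact and
connected. Its points are critical because $v_t\to0$ and $W$ has a
closed graph. Finally, if $f(y_t)=f^*$, then (\ref{eq:ascent}) forbids
any further movement.
\end{proof}

We will repeatedly use the boundary bumping theorem for compact
connected sets: if $\Gamma$ is not a single point, then every
neighborhood of a point $z\in\Gamma$ contains a connected subset of
$\Gamma$ that contains $z$ and another point.

The next lemma concerns the case in which the points that can influence
the sequence span only an interval. This interval resembles
the hope interval of \cite{KR}.

\begin{lemma}\label{lem:line}
Let $B$ be an open ball that meets $\Gamma$, and let $L$ be a line.
Suppose that $x_i\in L$ whenever $|y-x_i|\le R$ for some $y\in B$. Then
the sequence converges.
\end{lemma}

\begin{proof}
Critical points in $B$ lie on $L$. If $\Gamma$ is not a single point, it
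therefore contains a segment $I\subset L\cap B$ of positive length.
Arbitrarily late iterates come arbitrarily close to the midpoint of $I$.
Their successors lie on $L$, and the steps tend to zero. Hence some
iterate lies in $I\subset\Gamma$. By Lemma~\ref{lem:basic} the sequence
stops there, a contradiction.
\end{proof}

In particular, all sequences converge for $d=1$. Assume $d\ge2$ from now
on. To treat non-collinear confidence sets we need coordinates in which
the weights are Lipschitz functions. Since $W$ is non-increasing and its
jumps are filled in, the map $(r,w)\mapsto\tau=r-w$ is a bijection from
$\{(r,w)\mid r>0,\ w\in W(r^2)\}$ onto the interval
$J:=(k'(0+),\infty)$. The two components $r(\tau)$ and $w(\tau)$ of its
inverse are $1$-Lipschitz. We put $\psi(\tau):=r(\tau)w(\tau)$.

\begin{definition}
A \emph{state} is a point $\omega=(y,\tau,\theta)$ of the manifold
$\R^d\times J^n\times(\mathbb S^{d-1})^n$, which has dimension $nd+d$.
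Its \emph{data} and its \emph{force} are
\[
 X(\omega):=\big(y+r(\tau_i)\theta_i\big)_{i=1}^n\in\R^{nd},\qquad
 V(\omega):=\sum_i\psi(\tau_i)\theta_i\in\R^d .
\]
The state is called
\begin{itemize}
\item \emph{balanced} if $V(\omega)=0$;
\item \emph{non-collinear} if there are $i,j$ with
 $\psi(\tau_i),\psi(\tau_j)>0$ and $\theta_i\ne\pm\theta_j$;
\item \emph{regular} if the map $(X,V)$ is differentiable at $\omega$
 with invertible derivative.
\end{itemize}
\end{definition}

Given the data, any point $y$ that is not a data point, together with
admissible weights $w_i$, determines a state with these data. Its force
is $\sum_i w_i(x_i-y)$. If $\omega$ is regular, then in a chart
\begin{equation}\label{eq:regular}
 |\omega'-\omega|\le C\,|(X,V)(\omega')-(X,V)(\omega)|
\end{equation}
for some $C$ and all $\omega'$ near $\omega$.

\begin{lemma}\label{lem:sard}
There is a null set $\mathcal N_0\subset\R^{nd}$ such that every
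balanced, non-collinear state $\omega$ with
$X(\omega)\notin\mathcal N_0$ is regular.
\end{lemma}

\begin{proof}
It suffices to work near one balanced, non-collinear state, since
countably many such neighborhoods cover all of these states.

The force $\sum_i\psi_i\theta_i$ is a smooth function of the numbers
$\psi_i=\psi(\tau_i)$ and of $\theta$. At our state, the image of its
derivative with respect to $\theta$ contains
$\theta_i^\perp+\theta_j^\perp=\R^d$. Thus we can split local
coordinates as $\theta=(\theta',\theta'')$, with $\theta'\in\R^d$, so
that $\partial V/\partial\theta'$ is invertible nearby. By the implicit
function theorem, the nearby balanced states are given by
\[
 \theta'=\Theta\big(\psi(\tau_1),\dots,\psi(\tau_n),\theta''\big)
\]
with a smooth function $\Theta$. So they have a locally Lipschitz
parametrization $\omega(\zeta)$, where $\zeta=(y,\tau,\theta'')$ ranges
over an open subset of $\R^{nd}$. Put $\pi(\zeta):=X(\omega(\zeta))$.

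Let $Z_1$ be the set of those $\zeta$ for which $r$ or $w$ is not
differentiable at some $\tau_i$. This is a null set. Outside $Z_1$, the
maps $\omega(\cdot)$ and $\pi$ are differentiable at $\zeta$, and
$(X,V)$ is differentiable at $\omega(\zeta)$. Let $Z_2$ be the set of
$\zeta\notin Z_1$ with $\det D\pi(\zeta)=0$. The map $\pi$ is locally
Lipschitz between spaces of equal dimension. By the area formula
\cite[Section~3.3]{EG}, which says that the integral of $|\det D\pi|$
over a measurable set equals the measure of its image counted with
multiplicity, $\pi(Z_1\cup Z_2)$ is a null set.

Now let $\zeta\notin Z_1\cup Z_2$. The derivative $DV$ is onto, so its
kernel has dimension $nd$. This kernel contains the image of the
injective map $D\omega(\zeta)$, and hence equals it. On this image $DX$
is injective, because $DX\circ D\omega=D\pi$. Thus $D(X,V)$ is
injective, and $\omega(\zeta)$ is regular.
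\end{proof}

\section{Proof of the convergence theorems}

\begin{proof}(Theorem~\ref{thm:main}.)
Fix data outside $\mathcal N_0$. By (\ref{eq:regular}), each regular
balanced state with these data is isolated among the balanced states
with these data. So there are only countably many of them. Let $E$ be
the countable set formed by their $y$-components and by the data points.

Let $z\notin E$ be critical. By Lemma~\ref{lem:sard}, the balanced state
at $z$ is not non-collinear. So all data points with positive weight lie
on one line through $z$. As their forces cancel, this line contains two
distinct data points. Hence all critical points outside $E$ lie on
finitely many lines.

Suppose that $\Gamma$ is not a single point. Then it is uncountable. The
spheres $|y-x_i|=R$ meet our lines in finitely many points, so there is
a point $z\in\Gamma\setminus E$ on none of these spheres. For all $y$ in
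a small ball around $z$, the inequality $|y-x_i|\le R$ holds exactly for
the members of the confidence set of $z$. These have positive weights at
$z$ and therefore lie on one line. Lemma~\ref{lem:line} gives a
contradiction.
\end{proof}

\begin{proof}(Theorem~\ref{thm:rate}.)
We add to $\mathcal N_0$ the null set of data with three collinear
points. We also add the data for which some $x_i$ is critical although
$|x_j-x_i|<R$ for some $j\ne i$. To see that these form a null set, use
polar coordinates around $x_i$ for the other points. For almost every
choice of the distances all weights are unique. The balance equation
then determines the direction of $x_j$ from the other directions, and a
single point is a null set in $\mathbb S^{d-1}$.

For the remaining data, $y^*$ is not a data point. So for large $t$, the
point $y_t$ and the weights $w_i(t)$ determine a state $\omega_t$ with
force $v_t$. These states lie in a compact set. Each of their
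accumulation points is balanced and non-collinear, hence regular. We
claim that
\begin{equation}\label{eq:error}
 |y_t-y^*|\le C_1|v_t|
\end{equation}
for some $C_1$ and all large $t$. Otherwise $|v_t|/|y_t-y^*|\to0$ along
a subsequence for which $\omega_t$ converges, contrary to
(\ref{eq:regular}).

Put $a_t:=f^*-f(y_t)$. Apply (\ref{eq:minor}) at $y=y^*$ with balancing
weights, and then use (\ref{eq:error}) and (\ref{eq:ascent}). For large
$t$ we obtain
\[
 a_t\le C_2|y_t-y^*|^2\le C_3|v_t|^2\le C_4(a_t-a_{t+1}).
\]
Thus $a_t$ decays geometrically, and so does
$|y_t-y^*|^2\le C_4a_t/C_2$.
\end{proof}

We turn to Theorem~\ref{thm:plane}. For the rest of this section let
$d=2$, let $k$ be smooth, and \emph{assume that $\Gamma$ is not a single
point}. We change the notation so that the $x_i$ are distinct, with
multiplicities $n_i$. Put $u_i(y):=|y-x_i|^2$, so that
$f=\sum_i n_i\,k(u_i)$ and $\nabla f(y_t)=2v_t$. A smooth function is
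\emph{flat} at a point if its Taylor series there is zero.

\begin{lemma}\label{lem:flat}
The function $F:=f-f^*$ is flat at every point of $\Gamma$.
\end{lemma}

\begin{proof}
Otherwise let $q\ge2$ be the smallest order of vanishing of $F$ on
$\Gamma$, attained at $z$. Some derivative $\varphi$ of $F$ of order
$q-1$ has $\nabla\varphi(z)\ne0$, and $\varphi$ vanishes on $\Gamma$.
Near $z$, therefore, $\Gamma$ lies in the smooth curve $\{\varphi=0\}$
and contains an arc of it. We replace $z$ by a nearby interior point of
this arc. All derivatives of $F$ of order less than $q$ vanish on the
arc. Hence $F=\varphi^q a$ near $z$, with $a$ smooth and $a(z)\ne0$. It
follows that $|F|^\alpha\le C|\nabla f|$ on a ball $B$ around $z$, where
$\alpha=1-1/q$.

By Lemma~\ref{lem:basic}, all $a_t=f^*-f(y_t)$ are positive, and
$a_t-a_{t+1}\ge\frac12|\nabla f(y_t)|\,|y_{t+1}-y_t|$. For $y_t\in B$ we
get
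\[
 a_t^{1-\alpha}-a_{t+1}^{1-\alpha}
 \ge(1-\alpha)\,a_t^{-\alpha}(a_t-a_{t+1})
 \ge\frac{1-\alpha}{2C}\,|y_{t+1}-y_t| .
\]
Start from a late iterate close to $z$ and sum these inequalities. The
sequence never leaves $B$ and has finite length, a contradiction.
\end{proof}

For an arbitrary smooth function, flatness would be the end of the
argument. For a sum of radial functions it forces analyticity.

\begin{lemma}\label{lem:ode}
For every $j$, the profile $k$ is analytic near all but finitely many
points of $u_j(\Gamma)$.
\end{lemma}

\begin{proof}
A \emph{relation} is a finite family of polynomials $b_{il}(y)$ such
that
\[
 \Phi=\sum_{i,l}b_{il}\cdot k^{(l)}(u_i)
\]
is flat on $\Gamma$. The index $i$ \emph{occurs} if some $b_{il}$ is
nonzero. By Lemma~\ref{lem:flat}, a first partial derivative of $f$
gives a relation in which every index occurs.

Let $D_i$ be the derivative with respect to the polar angle around
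$x_i$. It has polynomial coefficients, $D_iu_i=0$, and $D_iu_j$ is a
nonzero polynomial for $j\ne i$. If $b$ is one of the nonzero
coefficients with index $i$, then
\begin{equation}\label{eq:elim}
 b\,D_i\Phi-(D_ib)\,\Phi
\end{equation}
is again a relation, and it has fewer nonzero coefficients with index
$i$. No new index occurs in it. If $j\ne i$ occurs in $\Phi$ with
highest coefficient $b_{jl}$, then the coefficient of $k^{(l+1)}(u_j)$
in (\ref{eq:elim}) is $b\,b_{jl}\,D_iu_j\ne0$. Repeating this step, we
obtain a relation in which $j$ is the only index that occurs.

Among such relations choose $\Phi=\sum_l b_l\,k^{(l)}(u_j)$ with the
fewest nonzero coefficients, and let $b$ be the highest of them. By
minimality, all coefficients of (\ref{eq:elim}) with $i=j$ vanish. That
is, $b\,D_jb_l=b_l\,D_jb$ for all $l$. So $b_l$ is a constant multiple
of $b$ on every circle around $x_j$ on which $b\not\equiv0$.

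Choose a ray from $x_j$ on which $b\not\equiv0$. The restrictions of
$b_l$ and $b$ to it are polynomials $P_l(r)$ and $P(r)$ in $r=|y-x_j|$.
Then $P(r)\,b_l(y)=P_l(r)\,b(y)$ for all $y$, and hence
\[
 b(y)\sum_l P_l(r)\,k^{(l)}(r^2)=P(r)\,\Phi(y).
\]
The right side is flat on $\Gamma\setminus\{x_j\}$. The polynomial $b$
is flat nowhere, and formal power series have no zero divisors.
Therefore
\[
 \sum_l P_l(\sqrt u)\,k^{(l)}(u)=0\qquad
 \text{for all } u\in u_j(\Gamma)\setminus\{0\}.
\]
The set $u_j(\Gamma)$ is an interval or a point. In its interior we have
a linear differential equation for $k$ with analytic coefficients, and
the leading coefficient has finitely many zeros. Away from these zeros,
its solutions are analytic.
\end{proof}

\begin{proof}(Theorem~\ref{thm:plane}.)
By Lemma~\ref{lem:ode} there are finitely many circles around the data
points, possibly of radius zero, with the following property. The term
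$k(u_j)$ is analytic near $z\in\Gamma$ unless $z$ lies on one of the
circles around $x_j$.

If some $z\in\Gamma$ lies on none of the circles, then $F$ is analytic
and flat at $z$. So $f$ is constant near $z$, and the sequence stops
when it arrives there. This is impossible. Hence $\Gamma$ is contained
in the union of the circles. Being infinite, it has a point $z$ that
lies on exactly one circle $K$, of positive radius. Let $x_1$ be its
center. Then $D_1f=\sum_{j\ne1}n_jD_1k(u_j)$ is analytic and flat at
$z$, so it vanishes near $z$. Consequently, short steps that start near
$z$ preserve the polar angle around $x_1$.

Let $B$ be a small closed rectangle in polar coordinates, centered at
$z$. Near $B$, the set $\Gamma$ is contained in $K$. Suppose that
$y_t\in B$ and that $t$ is large. Then $y_{t+1}$ has the same angle and
is close to both $y_t$ and $\Gamma$, so $y_{t+1}\in B$. Thus the
sequence eventually stays in $B$ on one ray. This ray meets $K$ only
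once, so $\Gamma$ is a single point, a contradiction.
\end{proof}

\section{Remarks}

The proofs above also work if each data point has its own profile. They
therefore cover weighted data and individual bandwidths that are fixed
in advance.

We now show that both hypotheses of Theorem~\ref{thm:plane} are needed.
It follows that the null set in Theorem~\ref{thm:main} cannot be
omitted. The first step is to realize prescribed maps locally.

\begin{lemma}\label{lem:realize}
Let $o\in\R^d$, and let finitely many points $a_j$ have distinct
positive distances from $o$. Let $Q(y,s)$ be a polynomial on
$\R^d\times\R$ whose derivatives of order at most two vanish at
$(o,|o|^2)$. Then there is $\eta>0$ with the following property. For
$1\le p\le\infty$ and any \emph{controls} $c_j\in C^p(\R)$ with
$|c_j|,|c_j'|\le\eta$, there are data and a compactly supported $C^p$
profile whose mean shift map, for $|y-o|\le\eta$, is
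\[
 T(y)=\frac{y+\frac12\nabla_yQ(y,|y|^2)+\sum_j c_j(|y-a_j|^2)\,a_j}
 {1-\partial_sQ(y,|y|^2)+\sum_j c_j(|y-a_j|^2)} .
\]
\end{lemma}

\begin{proof}
Use the coordinates $\xi=y-o$ and $\sigma=s-2o\cdot y+|o|^2$, and the
linear forms $\ell_x=\sigma-2(x-o)\cdot\xi$ for $x\in\R^d$. If
$s=|y|^2$, then $|y-x|^2=|o-x|^2+\ell_x$. Consider the polynomial
\[
 P:=Q+(|y|^2-s)+(|y|^2-s)^2
 =-\sigma+(|\xi|^2+\sigma^2)+\text{terms of degree}\ge3 .
\]
The form $\sigma$ is interior to the convex cone generated by the
$\ell_x$. The positive definite form $|\xi|^2+\sigma^2$ is interior to
the convex cone generated by the $\ell_x^2$. By the multinomial theorem,
the powers $\ell_x^\nu$ span the forms of degree $\nu$. For
$\nu\le\deg P$, finitely many points $x$ suffice for all three
statements, which survive small perturbations and the addition of
points.

So we can choose points $x_i$ that include the $a_j$, have distinct
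positive distances from $o$, and give
\[
 P=\sum_i K_i(\ell_{x_i})
\]
with polynomials $K_i$ such that $K_i'(0)<0<K_i''(0)$. Put
$g_i(u):=-K_i'(u-|o-x_i|^2)$. Differentiating with respect to $s$ and
$y$, and then setting $s=|y|^2$, yields
\[
 \sum_i g_i(|y-x_i|^2)=1-\partial_sQ,\qquad
 \sum_i g_i(|y-x_i|^2)\,x_i=y+\tfrac12\nabla_yQ .
\]
Add $c_j$ to the function $g_i$ with $x_i=a_j$. For small $\eta$, the
intervals $I_i=\{|y-x_i|^2: |y-o|\le\eta\}$ are disjoint, and $g_i>0$
and $g_i'<0$ on $I_i$. Give $x_i$ a multiplicity $n_i$. If the $n_i$
grow fast enough with $|o-x_i|$, the functions $g_i/n_i$ on the $I_i$
extend to one non-increasing, compactly supported $C^p$ function $g$ on
$[0,\infty)$. Take $k(u)=\int_u^\infty g$.
\end{proof}

\begin{lemma}\label{lem:three}
For $d\ge3$ there are data and a $C^\infty$ profile with a divergent
mean shift sequence.
\end{lemma}

\begin{proof}
It suffices to treat $d=3$. Write $y=(y_1,y_2,y_3)$ for the coordinates.
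Take $o=(1,0,0)$, $a_1=0$, $a_2=(0,0,1)$, and $Q=2y_2y_3^3$. Then
\[
 T(y)=\big(y_1,\ y_2+y_3^3,\ y_3+3y_2y_3^2+c_2\big)\big/(1+c_1+c_2).
\]
Let $\varphi$ be the $1$-periodic function that equals
$\exp(-1/(x(\frac14-x)))$ on $(0,\frac14)$ and zero on $[\frac14,1]$.
For small $\lambda>0$ and large $\tau$ put $\tau^+:=\tau+e^{-\tau}$,
\[
 m(\tau):=\lambda\int_0^\tau\big(\varphi(x)-\varphi(x-\tfrac12)\big)\,dx,
\]
and define a curve by
\[
 y_1=\frac{1+1/\tau}{\sqrt{1+m^2}},\qquad y_2=m\,y_1,\qquad
 y_3=\sqrt[3]{y_1\cdot\big(m(\tau^+)-m(\tau)\big)} .
\]

We check that the cube root is smooth. For all $j$ and all
$\alpha\in(0,1)$ we have $|\varphi^{(j)}|\le C_{j,\alpha}\varphi^\alpha$.
By Jensen's inequality,
$\Psi(\tau)=\int_0^1\varphi(\tau+xe^{-\tau})\,dx$ satisfies estimates of
the same form. Where $\Psi>0$, every derivative of $\Psi^{1/3}$ is thus
$O(\Psi^{1/6})$. So $\Psi^{1/3}$ is smooth with bounded derivatives. The
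same holds for the shifted bump, and the two averages have disjoint
supports. Hence $y_3$ and all its derivatives are $O(e^{-\tau/3})$.

The equation $T(y(\tau))=y(\tau^+)$ holds if
\[
 1+c_1+c_2=\frac{y_1(\tau)}{y_1(\tau^+)},\qquad
 c_2=\frac{y_1(\tau)}{y_1(\tau^+)}\,y_3(\tau^+)-y_3(\tau)
 -3y_2(\tau)y_3(\tau)^2 .
\]
This defines $c_1$ and $c_2$ as functions of $\tau$ that are
$O(e^{-\tau/3})$ together with all derivatives. The quantities
$|y(\tau)-a_j|^2$ have bounded derivatives, and their first derivatives
are at most $-\tau^{-2}$ for large $\tau$. So $c_j$ is a function of
$|y-a_j|^2$, all of whose derivatives tend to zero as $\tau\to\infty$.
Extend it by zero below the limit of $|y(\tau)-a_j|^2$, and cut it off
smoothly on $\tau_0-1\le\tau\le\tau_0$.

For small $\lambda$ and large $\tau_0$, Lemma~\ref{lem:realize} applies.
Along the orbit of $y(\tau_0)$, the parameter tends to infinity in steps
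that tend to zero. Since $m$ is periodic and not constant, the orbit
diverges.
\end{proof}

In the plane we repeat the interruption of Example~\ref{ex:interrupt}
infinitely often.

\begin{lemma}\label{lem:two}
For $d=2$ and every finite $p\ge1$ there are data and a $C^p$ profile
with a divergent mean shift sequence.
\end{lemma}

\begin{proof}
Fix an odd $q\ge3p+2$. Take $o=(1,0)$, $a_0=0$, $a_1=(-3,-1)$,
$a_2=(-5,-1)$, and $Q=2y_2(s-1)^q$. Near $o$ we use the coordinates
$m=y_2/y_1$ and $u=|y|^2-1$, and we regard $c_0$ as a function of $u$.
The arguments of $c_1$ and $c_2$ are $U_i=|y-a_i|^2$. At $o$ we have
$dU_1=2(dm+2\,du)$ and $dU_2=2(dm+3\,du)$. The equation $T(y)=y^+$ reads
\begin{equation}\label{eq:solve}
 c_1(a_1-y^+)+c_2(a_2-y^+)
 =y^+-y-(0,u^q)+(c_0-2qy_2u^{q-1})\,y^+ .
\end{equation}
Let $y(m)$ run through a strictly monotone graph $u=H(m)$. If
$c_1=c_2=0$, then $T(y(m))=y(m^+)$, provided that
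\begin{equation}\label{eq:graph}
 m^+=m+\frac{H(m)^q}{y_1(m)},\qquad
 c_0(H(m))=\frac{y_1(m)}{y_1(m^+)}-1+2q\,y_2(m)H(m)^{q-1}.
\end{equation}

\smallskip\noindent\emph{Two tracks.}
For small $\lambda>0$ let $\Gamma_0$ be the arc $u=0$,
$0\le m\le\lambda$, with ends $A=(\lambda,0)$ and $B=(0,0)$ in the
coordinates $(m,u)$. Consider the tracks
\[
 \Lambda_A:\ u=\lambda-m,\ 0<u\le\lambda,\qquad
 \Lambda_B:\ u=-m,\ -\lambda\le u<0 .
\]
Define $\bar c_0$ by (\ref{eq:graph}), using $\Lambda_A$ for $u>0$ and
$\Lambda_B$ for $u<0$. Put $\bar c_0(0)=0$, and cut off on
$\lambda\le|u|\le2\lambda$. For $j\le q-2$ we have
$\bar c_0^{(j)}(u)=O(|u|^{q-1-j})$, uniformly in $\lambda$. So
$\bar c_0\in C^p$, and its $C^1$ norm is at most $\eta/2$ for small
$\lambda$. With the controls $(\bar c_0,0,0)$, orbits on $\Lambda_A$
converge to $A$, and orbits on $\Lambda_B$ converge to $B$. We fix a
small $\lambda$.

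\smallskip\noindent\emph{One interruption.}
For every small $\delta>0$ we construct functions $b_0,b_1,b_2$ with the
following properties, where $c,C>0$ do not depend on $\delta$.
\begin{enumerate}
\item[(1)] Their $C^p$ norms are $O(\delta)$.
\item[(2)] The support of $b_0$ lies in $[-3\delta,-\delta/4]$. For
 $i=1,2$, that of $b_i$ lies in $U_i(A)+[c\delta,C\delta]$.
\item[(3)] With the controls $(\bar c_0+b_0,b_1,b_2)$, an orbit that
 starts on $\Lambda_A$ with $u\ge7\delta$ follows $\Lambda_A$ to within
 $O(\delta)$ of $A$. It then stays within $O(\delta)$ of $\Gamma_0$, and
 finally converges to $B$ along $\Lambda_B$.
\end{enumerate}

First we build the way back to $B$. Take the piecewise linear function
through
\[
 (0,0),\quad(\delta/2,-\delta/2),\quad(\lambda-\delta,-6\delta/7),
 \quad(\lambda+14\delta,-3\delta),
\]
and let $H$ arise by smoothing its two corners with an even mollifier of
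radius $\delta/10$. Then $-1\le H'\le-\delta/3$ and
$H^{(j)}=O(\delta^{1-j})$. The control $c_0$ in (\ref{eq:graph}) has
$j$th derivative $O(\delta^{q-1-j})$ with respect to $m$. Since
$(1/H')^{(j)}=O(\delta^{-1-2j})$, its $j$th derivative with respect to
$u$ is $O(\delta^{q-1-3j})$. It equals $\bar c_0$ for
$-\delta/4\le u<0$. Let $b_0$ be its difference from $\bar c_0$ for
$u<0$, cut off on $[-3\delta,-2\delta]$, and let $b_0=0$ for $u\ge0$.

Next we build a turn around $A$. Let $\beta=(\beta_1,\beta_2)$ be a
fixed regular smooth parametrization of the polygonal path through
\[
 (-7,7),\quad(-4,4),\quad(7,-2),\quad(0,-1),
\]
with slightly rounded corners. We arrange that $\beta_1'=1$ on the first
straight piece and $\beta_1'=-1$ on the last. Both $\beta_1+2\beta_2$
and $\beta_1+3\beta_2$ have negative derivative throughout. Let
$\gamma(\tau)$ be the point with $(m,u)=A+\delta\beta(\tau/\delta)$. This
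curve starts on $\Lambda_A$ and ends on the graph of $H$.

Let $I$ be the interval of those $\tau$ for which $\beta$ runs from
$(-6,6)$ to $(6,-13/7)$. There, both linear forms are positive. As
$\lambda$ is small, we have $\frac{d}{d\tau}U_i(\gamma)\le-c$
everywhere, and $U_i(\gamma)\ge U_i(A)+c\delta$ on $I$. Define the next
parameter by
\[
 \tau^+:=\tau+\chi\,\delta^q+(1-\chi)\,|u|^q/y_1 .
\]
Here $\chi\in[0,1]$ is a fixed smooth function of $\tau/\delta$, with
support in the interior of $I$, that equals $1$ near the part of the
curve between the two corners, including the rounded pieces. The step is
positive. Where $\chi=0$, it is the step in (\ref{eq:graph}).

For $\tau\in I$, solve (\ref{eq:solve}) for $c_1$ and $c_2$, with
$y=\gamma(\tau)$, $y^+=\gamma(\tau^+)$, and $c_0=\bar c_0+b_0$. This
system is uniformly invertible, since $a_1-o$ and $a_2-o$ are
independent. For $j\le p$, the $j$th derivative of its right side with
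respect to $\tau$ is $O(\delta^{q-1-3j})$. The solution vanishes near
both ends of $I$, by (\ref{eq:graph}). Regard it as a function $b_i$ of
$U_i(\gamma(\tau))$, and extend it by zero. The change of variable has
derivative bounded away from zero and $j$th derivative
$O(\delta^{1-j})$. This gives (1) and (2).

Consider the path formed by $\Lambda_A$, the turn, and the graph of $H$.
Outside $I$, the functions $b_1$ and $b_2$ vanish on it. Indeed, $U_i$
decreases along $\Lambda_A$ and along $\gamma$, and afterwards
$m\le\lambda$ and $u<0$, so that $U_i<U_i(A)$. Hence $T$ moves each
point of the path forward along it. The steps are continuous and
positive, so (3) follows.

As $q$ is odd, the same construction with $(m,u)$ replaced by
$(\lambda-m,-u)$ diverts orbits from $\Lambda_B$ to $\Lambda_A$. The
supports then lie in $[\delta/4,3\delta]$ and in
$U_i(B)-[c\delta,C\delta]$.

\smallskip\noindent\emph{Infinitely many interruptions.}
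Start on $\Lambda_A$ with the controls $(\bar c_0,0,0)$. Suppose that
$j\ge0$ interruptions have been added, and that the orbit now converges
along a track, say $\Lambda_A$. By (2), the added functions vanish on a
neighborhood $N$ of $\Gamma_0$. Choose a time $t_j$, later than all
times chosen before, at which the orbit and the rest of the track lie in
$N$ and within $2^{-j}$ of $A$.

Add an interruption with $\delta$ so small that $u\ge7\delta$ at time
$t_j$, that the $C^p$ norms are at most $2^{-j-2}\eta$, and that the
diverted orbit stays in $N$. By (2) we may also require that the new
functions vanish at the finitely many points visited up to time $t_j$.
Then the orbit is unchanged up to time $t_j$, and the earlier
interruptions do not affect it afterwards.

The controls converge in $C^p$ and satisfy the bounds of
Lemma~\ref{lem:realize}. The resulting orbit stays within $\eta$ of $o$
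and accumulates at both $A$ and $B$.
\end{proof}

Together with Lemma~\ref{lem:line} and Theorem~\ref{thm:plane}, this
determines when smoothness alone suffices.

\begin{corollary}
Let $1\le p\le\infty$. Mean shift in $\R^d$ converges for all $C^p$
profiles, all data and all starting points if and only if $d=1$, or
$d=2$ and $p=\infty$.
\end{corollary}

Theorem~\ref{thm:main} fixes the bandwidth and varies the data. It does
not cover data confined to a lattice, or a bandwidth computed from the
data. For such applications one would like to vary only the bandwidth.
Our argument does not give this, because it relies on turning the data
points.

\begin{conjecture}
For every profile $k$ and all data, and for almost every $h>0$, every
mean shift sequence for the profile $u\mapsto k(u/h^2)$ converges.
\end{conjecture}

\end{document}
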